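\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tbeta}{\widetilde{\beta}}
\newcommand{\obeta}{\overline{\beta}}
\newcommand{\ow}{\overline{w}}
\newcommand{\hm}{\widehat{m}_n}
\newcommand{\hb}{\widehat{\obeta}_n}
\newcommand{\hs}{\widehat{s}_n}
\newcommand{\hr}{\widehat{\varrho}_n}
\newcommand{\hd}{\widehat{\delta}_n}
\newcommand{\hA}{\widehat{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
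\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oY}{\overline{\cY}}
\newcommand{\nt}{{\lfloor nt\rfloor}}
\newcommand{\Op}{\mathrm{O}_{\PP}}
\newcommand{\op}{\mathrm{o}_{\PP}}
\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Cor}[Lem]{Corollary.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large Statistical inference for critical irreducible multi-type\\[1mm]
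continuous state and continuous time branching processes\\[1mm]
with immigration under minimal moment conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the limit laws of conditional least squares estimators for critical irreducible continuous state and continuous time branching processes with immigration, observed at integer times. The number of types is arbitrary and no symmetry is assumed. For the criticality parameter it suffices that the branching has finite variance and the immigration has finite mean. We also prove a converse, showing that the variance condition cannot be weakened.
\end{abstract}

\section{Introduction}

For critical continuous state and continuous time branching processes with immigration (CBI processes), the limit laws of conditional least squares (CLS) estimators have been obtained in two situations. The first is that of a single type. Huang et al.\ \cite{HMZ} studied a weighted estimator, and Barczy et al.\ \cite{BKP1} studied the non-weighted one under eighth order moment conditions. The second is that of two types with a doubly symmetric drift matrix, treated by Barczy et al.\ \cite{BKP}, again with eighth moments. Subcritical 2-type diffusions were considered by Xu \cite{Xu}.

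For Galton--Watson processes with immigration, the single-type theory with finite variances is due to Wei and Winnicki \cite{WW}. With two types, Barczy et al.\ \cite{BIP} treated unstable INAR(2) models and Isp\'any et al.\ \cite{IKP} the doubly symmetric case. K\"ormendi and Pap \cite{KP} removed the symmetry; see also K\"ormendi \cite{K} for an unknown immigration mean. The authors of \cite{KP} assume eighth moments and remark that fewer should be enough. We know of no such result for three or more types. Diffusion approximations of the process itself are available for any number of types, see Barczy and Pap \cite{BP} and Danka and Pap \cite{DP}.

In this paper $X=(X_t)_{t\geq0}$ is a $d$-type CBI process, $d\geq1$, given by the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
X_t=x+\int_0^t(\tbeta+\tB X_s)\,\dd s+L_t+J_t ,\qquad x\in\RR_+^d ,
\end{equation}
whose branching and immigration noises are
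\begin{align*}
L_t&=\sum_{i=1}^d e_i\int_0^t\sqrt{2c_iX_{s,i}}\,\dd\mathsf B_{s,i}
 +\sum_{i=1}^d\int_0^t\!\!\int\!\!\int_0^\infty z\one_{\{a\leq X_{s-,i}\}}\,\widetilde Q_i(\dd s,\dd z,\dd a),\\
J_t&=\int_0^t\!\!\int z\,\widetilde Q_0(\dd s,\dd z).
\end{align*}
Here $\mathsf B$ is a standard Wiener process, and $\widetilde Q_i$, $1\leq i\leq d$, and $\widetilde Q_0$ are compensated Poisson random measures with intensities $\dd s\,\mu_i(\dd z)\,\dd a$ and $\dd s\,\nu(\dd z)$. All of them are independent.

We extend the main theorem of \cite{BKP} to every $d$ and every irreducible critical $\tB$. We also replace the eighth moments by second moments of the $\mu_i$ and a first moment of $\nu$. Under these conditions the estimator of the criticality parameter has the same limit law as for a single type, whenever it exists and however degenerate the noise is (Theorem \ref{main}). Theorem \ref{matrix} gives the joint limit law of the estimators of the mean matrix and the intercept. Theorem \ref{converse} shows that rate $n$ is lost when some $\mu_i$ has infinite second moment. In particular, for the estimator of \cite{BKP} our moment condition is necessary and sufficient (Corollary \ref{sym}).

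From \cite{BIP,IKP,BKP,KP} we take the splitting of the process into a Perron part and a stable part, and the use of a martingale limit theorem of Isp\'any and Pap \cite{IP}. Normalizing each group of regressors at its own rate is standard for unstable autoregressions, see Chan and Wei \cite{CW}. In place of the high moment estimates of \cite{BKP} we use uniform integrability. Directions that receive no branching noise are handled by permutation moments, in the spirit of Wald and Wolfowitz \cite{WaWo}.

Section \ref{sec_CBI} collects facts on CBI processes and Section \ref{sec_main} states the results. Section \ref{sec_deco} decomposes the process and reduces Theorem \ref{matrix} to Theorem \ref{blocks}. Sections \ref{sec_blocks}--\ref{sec_converse} prove Theorems \ref{blocks}, \ref{main} and \ref{converse}. Auxiliary results are in the appendices.

\section{Multi-type CBI processes}\label{sec_CBI}

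We write $e_1,\dots,e_d$ for the natural basis, $I$ for an identity matrix and $r(A)$ for the spectral radius of $A$. Limits are taken as $n\to\infty$. The letter $C$ denotes finite positive constants that may change from line to line. We abbreviate ``uniformly integrable'' to UI.

The parameters are $c,\beta\in\RR_+^d$, a matrix $\tB=(\widetilde b_{i,j})$, and measures $\nu,\mu_1,\dots,\mu_d$ on $\RR_+^d\setminus\{0\}$ with
\[
\int\|z\|\,\nu(\dd z)<\infty,\qquad \int\|z\|\wedge\|z\|^2\,\mu_i(\dd z)<\infty,\qquad
\int z_j\,\mu_i(\dd z)\leq\widetilde b_{j,i}\quad(j\neq i).
\]
Put $\tbeta:=\beta+\int z\,\nu(\dd z)$. These are the admissible parameters with finite mean. By Barczy et al.\ \cite[Theorem 4.6]{BLP}, the SDE \eqref{SDE} has a pathwise unique $\RR_+^d$-valued strong solution, which is a CBI process. By Duffie et al.\ \cite[Theorem 2.7]{DFS}, for $\lambda\in\RR_+^d$,
\begin{equation}\label{Laplace}
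\EE_x\ee^{-\langle\lambda,X_t\rangle}=\exp\Bigl\{-\langle x,q_t(\lambda)\rangle-\int_0^t\psi(q_s(\lambda))\,\dd s\Bigr\},
\end{equation}
where $q_0(\lambda)=\lambda$, $\partial_tq_{t,i}=\langle\tB e_i,q_t\rangle-\varphi_i(q_t)$, and
\[
\varphi_i(\lambda):=c_i\lambda_i^2+\int\bigl(\ee^{-\langle\lambda,z\rangle}-1+\langle\lambda,z\rangle\bigr)\mu_i(\dd z),\quad
\psi(\lambda):=\langle\beta,\lambda\rangle+\int\bigl(1-\ee^{-\langle\lambda,z\rangle}\bigr)\nu(\dd z).
\]

\emph{Throughout the paper, $\tbeta\neq0$, the matrix $\tB$ is irreducible, and the process is critical}, that is, the largest real part $s$ of an eigenvalue of $\tB$ is $0$. By the Perron--Frobenius theorem, $m:=\ee^{\tB}$ has positive entries, its eigenvalue $1$ is simple, and its other eigenvalues lie in the open unit disc. Let $u$ and $\tu$ be the positive left and right null vectors of $\tB$ with $\sum_i\tu_i=\langle u,\tu\rangle=1$. Put $b:=\langle u,\tbeta\rangle>0$.

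Let $(\cF_t)$ be the filtration of the driving noises. Variation of constants gives
\begin{equation}\label{regr}
X_k=mX_{k-1}+\obeta+M_k,\qquad M_k=N_k+\eta_k,\qquad k\geq1,
\end{equation}
where
\[
\obeta:=\int_0^1\ee^{t\tB}\tbeta\,\dd t,\qquad N_k:=\int_{k-1}^k\ee^{(k-t)\tB}\dd L_t,\qquad \eta_k:=\int_{k-1}^k\ee^{(k-t)\tB}\dd J_t .
\]
Both $(N_k)$ and $(\eta_k)$ are martingale differences. The $\eta_k$ are identically distributed, and $\eta_k$ is independent of $\cF_{k-1}$.

Our main moment condition is
\begin{equation}\label{M2}
\sum_{i=1}^d\int\|z\|^2\,\mu_i(\dd z)<\infty .
\end{equation}
Under \eqref{M2}, let
\[
C_i:=2c_ie_ie_i^\top+\int zz^\top\mu_i(\dd z),\quad \overline C:=\sum_i\tu_iC_i,\quad
\tC:=\int_0^1\ee^{t\tB}\overline C\ee^{t\tB^\top}\dd t,\quad \sigma^2:=\langle\tC u,u\rangle .
\]
Then $L$ is a square integrable martingale with $\dd\langle L\rangle_t=\sum_iX_{t,i}C_i\,\dd t$. Since $J$ is independent of the other noises, $L$ is also a martingale with this bracket in the filtration $(\cF_t\vee\sigma(J))$.

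Let $\cR$ be the smallest $\tB$-invariant subspace that contains the supports of the $\mu_i$ and those $e_i$ for which $c_i>0$. Then $N_k\in\cR$, and under \eqref{M2} the space $\cR$ is the range of $\tC$. We have $\cR=\{0\}$ exactly when $c=0$ and $\mu_1=\dots=\mu_d=0$. Otherwise $\tu\in\cR$, because $\ee^{t\tB}z\to\langle u,z\rangle\tu$ as $t\to\infty$.

\section{Main results}\label{sec_main}

A CLS estimator $(\hm,\hb)$ minimizes $\sum_{k=1}^n\|X_k-m'X_{k-1}-\beta'\|^2$ over $(m',\beta')\in\RR^{d\times d}\times\RR^d$. Put $\overline X:=n^{-1}\sum_{k=1}^nX_{k-1}$. The minimizer is unique exactly on the event $H_n$ on which the inverse in
\begin{equation}\label{CLS}
\hm=\sum_{k=1}^nX_k(X_{k-1}-\overline X)^\top\Bigl(\sum_{k=1}^n(X_{k-1}-\overline X)(X_{k-1}-\overline X)^\top\Bigr)^{-1}
\end{equation}
exists. The criticality parameter $s=\log r(m)$ is estimated by $\hs:=\log r(\hm)$.

Let $\cY\geq0$ be the pathwise unique solution of
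\begin{equation}\label{Y}
\dd\cY_t=b\,\dd t+\sigma\sqrt{\cY_t}\,\dd\mathcal B_t,\qquad\cY_0=0,
\end{equation}
where $\mathcal B$ is a standard Wiener process. Put
\[
\oY:=\int_0^1\cY_t\,\dd t,\qquad
\cI:=\frac{\int_0^1(\cY_t-\oY)\,\dd(\cY_t-bt)}{\int_0^1(\cY_t-\oY)^2\,\dd t}.
\]
As $b>0$, almost surely $\cY$ does not vanish identically on $[0,1]$. Hence $\oY$ and the denominator of $\cI$ are positive.

\begin{Thm}\label{main}
Assume \eqref{M2}. Then either $\PP(H_n)=0$ for all $n$, or $\PP(H_n)\to1$. The second alternative holds unless $\langle w,X_1\rangle$ is almost surely constant for some $w\neq0$ orthogonal to $\tu$. Under the second alternative,
\[
n(\hs-s)\distr\cI .
\]
If, in addition, $\cR=\{0\}$ and $\int\|z\|^2\nu(\dd z)<\infty$, then
\[
n^{3/2}(\hs-s)\distr\mathcal N\Bigl(0,\frac{12}{b^2}\int\langle u,z\rangle^2\,\nu(\dd z)\Bigr).
\]
\end{Thm}

To describe $\hm$ itself we change coordinates. Let the $d_1$ columns of $T_1$ be a basis of $\cR\cap u^\perp$, and complete them to a basis of $u^\perp$ by the $d_2$ columns of $T_2$. Blocks of size zero are omitted. With $T:=(\tu,T_1,T_2)$,
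\[
T^{-1}=\begin{bmatrix}u^\top\\ S_1\\ S_2\end{bmatrix},\qquad
T^{-1}mT=\begin{bmatrix}1&0&0\\0&A_1&A_{12}\\0&0&A_2\end{bmatrix},\qquad r(A_1),\,r(A_2)<1 .
\]
The kernel of $S_2$ is $\tB$-invariant and contains $\cR$. Consider the condition
\begin{equation}\label{M3}
\int\|S_2z\|^2\,\nu(\dd z)<\infty ,
\end{equation}
which is void if $\cR=\RR^d$. Under \eqref{M2} and \eqref{M3}, put $\Omega:=\var(S_2\eta_1)$ and
\[
\Sigma:=\sum_{j\geq0}A_1^jS_1\tC S_1^\top(A_1^j)^\top,\qquad
\Gamma:=\sum_{j\geq0}A_2^j\Omega(A_2^j)^\top,\qquad \ow:=(I-A_2)^{-1}S_2\obeta .
\]
The matrix $\Sigma$ is positive definite, since the range of $\tC$ contains that of $T_1$ and $S_1T_1=I$. Let $C_*$ be the upper left $(1+d_1)\times(1+d_1)$ block of $T^{-1}\tC(T^{-1})^\top$.

We use two normalizations. The second is a refinement for pure immigration processes.
\begin{itemize}
\item[(A)] In general, $\rho_n:=\sqrt n$ and $\Lambda(y):=\diag(yC_*,\Omega)$ for $y\geq0$.
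\item[(B)] If $\cR=\{0\}$ and $\int\|z\|^2\nu(\dd z)<\infty$, we may take $\rho_n:=1$ and $\Lambda(y):=\var(T^{-1}\eta_1)$.
\end{itemize}
Put $R_n:=\diag(\rho_nI_{1+d_1},I_{d_2})$. Let $\cW=(\cW^0,\cW^1,\cW^2)$ be a $d\times d$ matrix of independent standard Wiener processes, split into $1$, $d_1$ and $d_2$ columns. In case (A) we realize \eqref{Y} as $\dd\cY_t=b\,\dd t+e_1^\top\Lambda(\cY_t)^{1/2}\dd\cW^0_t$. In case (B), $\cY_t=bt$. Finally, let
\[
\cM_t:=\int_0^t\Lambda(\cY_s)^{1/2}\dd\cW^0_s,\qquad
\cJ:=\frac{\int_0^1(\cY_t-\oY)\,\dd\cM_t}{\int_0^1(\cY_t-\oY)^2\,\dd t}.
\]
The first coordinate $\cJ_1$ equals $\cI$ in case (A). In case (B) it equals $12b^{-1}\int_0^1(t-\frac12)\,\dd\cM_{t,1}$, which has the normal law of Theorem \ref{main}.

\begin{Thm}\label{matrix}
Assume \eqref{M2} and \eqref{M3}, and, if $d_2>0$, that $\Omega$ is nonsingular. Then $\PP(H_n)\to1$, and in both cases {\rm(A)} and {\rm(B)}, jointly,
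\begin{align*}
n^{3/2}R_n^{-1}T^{-1}(\hm-m)\tu&\distr\cJ,\\
nR_n^{-1}T^{-1}(\hm-m)T_1&\distr\oY^{-1}\int_0^1\bigl(\cY_t\Lambda(\cY_t)\bigr)^{1/2}\dd\cW^1_t\;\Sigma^{-1/2},\\
n^{1/2}R_n^{-1}T^{-1}(\hm-m)T_2&\distr\int_0^1\Lambda(\cY_t)^{1/2}\dd\cW^2_t\;\Gamma^{-1/2},\\
n^{1/2}R_n^{-1}T^{-1}\bigl(\hb-\obeta+(\hm-m)T_2\ow\bigr)&\distr\cM_1-\oY\cJ .
\end{align*}
\end{Thm}

The statement simplifies when $\cR=\RR^d$. This is the case, for instance, if all $c_i$ are positive.

\begin{Cor}\label{full}
Assume \eqref{M2} and $\cR=\RR^d$. Then, jointly,
\[
\sqrt n(\hm-m)\distr\Delta:=\frac{\bigl(\int_0^1\cY_t^2\,\dd t\bigr)^{1/2}}{\oY}\,\tC^{1/2}\mathcal G\,\Sigma^{-1/2}S_1,\qquad
\hb-\obeta\distr T(\cM_1-\oY\cJ),
\]
where $\mathcal G$ is a $d\times(d-1)$ matrix of independent standard normal variables, independent of $\cW^0$.

Suppose also that the eigenvalues of $\tB$ have imaginary parts in $(-\pi,\pi)$, as is automatic for $d\leq2$. Let $\widehat B_n$ be the principal logarithm of $\hm$. Then, jointly,
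\[
\sqrt n(\widehat B_n-\tB)\distr\mathcal L^{-1}(\Delta),\qquad
\Bigl(\int_0^1\ee^{t\widehat B_n}\dd t\Bigr)^{-1}\hb-\tbeta\distr\Bigl(\int_0^1\ee^{t\tB}\dd t\Bigr)^{-1}T(\cM_1-\oY\cJ),
\]
where $\mathcal L(A):=\int_0^1\ee^{t\tB}A\,\ee^{(1-t)\tB}\dd t$.
\end{Cor}

We turn to the necessity of \eqref{M2}. For $w\in\RR^d$, let $\lambda_n(w)$ be the least squares slope in the regression, with intercept, of $\langle w,X_k\rangle$ on $\langle w,X_{k-1}\rangle$, $1\leq k\leq n$.

\begin{Thm}\label{converse}
Suppose that \eqref{M2} fails. Then, for every compact $\cK\subset(0,\infty)^d$,
\begin{equation}\label{minus}
\sup_{w\in\cK}n(\lambda_n(w)-1)\stoch-\infty .
\end{equation}
Moreover, for all $\varepsilon,K>0$,
\begin{equation}\label{minus2}
\PP\bigl(H_n,\ \text{all entries of }\hm\text{ lie in }[\varepsilon,1/\varepsilon],\ n\hs>-K\bigr)\to0 .
\end{equation}
\end{Thm}

Thus, for $\cR=\RR^d$, \emph{condition \eqref{M2} holds if and only if $\PP(H_n)\to1$, $\hm$ is consistent and $n(\hs-s)$ is tight.}

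The model of \cite{BKP} is $d=2$ and $\tB=\bigl[\begin{smallmatrix}-\kappa&\kappa\\ \kappa&-\kappa\end{smallmatrix}\bigr]$ with $\kappa>0$. There $u=2\tu=(1,1)^\top$. Put $v:=(1,-1)^\top$, $\delta:=\ee^{-2\kappa}$ and $T:=(\tu,v/2)$. Minimizing only over doubly symmetric matrices $m'$ gives the estimators $\hr=\lambda_n(u)$ and $\hd=\lambda_n(v)$ of the eigenvalues $1$ and $\delta$. It also gives an estimator $\widehat\beta^{\,\circ}_n$ of $\obeta$, whose scalar products with $u$ and $v$ are the two fitted intercepts. Note that $\cR=\RR^2$ if and only if $\|c\|^2+\sum_i\int(z_1-z_2)^2\mu_i(\dd z)>0$.

\begin{Cor}\label{sym}
In the doubly symmetric model, $n(\hr-1)\distr\cI$ if \eqref{M2} holds, and $n(\hr-1)\stoch-\infty$ otherwise. Assume \eqref{M2}, and let $\widetilde\cW$ be a standard Wiener process independent of $\cW^0$. In {\rm(i)} and {\rm(ii)} we use normalization {\rm(A)}.
\begin{itemize}
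\item[\rm(i)] If $\cR=\RR^2$, then
\[
\bigl(n(\hr-1),\sqrt n(\hd-\delta),\widehat\beta^{\,\circ}_n-\obeta\bigr)\distr
\Bigl(\cI,\ \sqrt{1-\delta^2}\;\oY^{-1}\!\int_0^1\cY_t\,\dd\widetilde\cW_t,\ T\cM_1-\cI\oY\tu\Bigr).
\]
\item[\rm(ii)] If $\cR\neq\RR^2$ and $0<\int(z_1-z_2)^2\nu(\dd z)<\infty$, then the same vector converges in distribution to
$\bigl(\cI,\sqrt{1-\delta^2}\,\widetilde\cW_1,(\cM_{1,1}-\cI\oY)\tu\bigr)$.
\item[\rm(iii)] In case {\rm(B)}, $n^{3/2}(\hr-1)\distr\cJ_1$. If also $\int(z_1-z_2)^2\nu(\dd z)>0$, then, jointly with this,
\[
\sqrt n\bigl(\hd-\delta,\ \widehat\beta^{\,\circ}_n-\obeta\bigr)\distr
\Bigl(\sqrt{1-\delta^2}\,\widetilde\cW_1,\ T\cM_1-\tfrac b2\cJ_1\tu-\tfrac{\ow}2\sqrt{1-\delta^2}\,\widetilde\cW_1v\Bigr).
\]
\end{itemize}
\end{Cor}

\begin{Rem}
The finite limits in Corollary \ref{sym} are those of \cite[Theorem 3.6]{BKP}. The main theorem \cite[Theorem 3.1]{BKP} is deduced from them by a smooth change of parameters, which uses no moment condition. It therefore holds under the assumptions of Corollary \ref{sym}. \proofend
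\end{Rem}

\begin{Rem}
If $\{0\}\neq\cR\neq\RR^d$, then under the hypotheses of Theorem \ref{matrix} the vector $u^\top(\hm-m)T_2$ has a nondegenerate limit. So $\hm$ is inconsistent, a phenomenon found in \cite{KP} for two types. By Theorem \ref{main}, this does not affect $\hs$. \proofend
\end{Rem}

\begin{Rem}
Two questions are left open. We do not give the limit law of the whole matrix $\hm$ when \eqref{M3} fails or $\Omega$ is singular, although Theorem \ref{main} covers these cases. Also, for $d\geq2$ we do not prove \eqref{minus2} without the restriction on the entries of $\hm$. No such restriction is needed for $d=1$ or for the estimator $\hr$. \proofend
\end{Rem}

\section{Decomposition of the process}\label{sec_deco}

Put $U_t:=\langle u,X_t\rangle$, $V_k:=S_1X_k$ and $W_k:=S_2X_k$. Then $\|X_t\|\leq CU_t$, and
\begin{equation}\label{UW}
U_t=U_0+bt+\langle u,L_t+J_t\rangle,\qquad W_k-\ow=A_2(W_{k-1}-\ow)+S_2\eta_k .
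\end{equation}
In particular, $U$ is a nonnegative submartingale, and Doob's inequality gives
\begin{equation}\label{max}
U_n^*:=\max_{k\leq n}U_k=\Op(n).
\end{equation}
This does not require \eqref{M2}. We split $V_k=V_k'+V_k''$, where $V_k':=\sum_{j=1}^kA_1^{k-j}S_1N_j$. By \eqref{regr},
\begin{equation}\label{lin}
\begin{bmatrix}V_k''\\ W_k\end{bmatrix}=a_k+\sum_{j=1}^kP_{k-j}\eta_j ,
\end{equation}
with a bounded deterministic sequence $(a_k)$ and deterministic matrices $P_j$ that decay exponentially. Hence $(V_k'')$ and $(W_k)$ are UI.

The normalized regressors and errors are
\[
y_k:=U_k/n,\qquad \phi_k:=\bigl(y_k,\ V_k^\top/\sqrt n,\ (W_k-\ow)^\top,\ 1\bigr)^\top,\qquad \epsilon_k:=R_n^{-1}T^{-1}M_k .
\]
Let
\[
G_n:=\frac1n\sum_{k=1}^n\phi_{k-1}\phi_{k-1}^\top,\qquad Z_n:=\frac1{\sqrt n}\sum_{k=1}^n\epsilon_k\phi_{k-1}^\top,\qquad
g(y):=\begin{bmatrix}y&0&0\\0&\sqrt y\,\Sigma^{1/2}&0\\0&0&\Gamma^{1/2}\\1&0&0\end{bmatrix},
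\]
and $G(y):=g(y)g(y)^\top$. Theorem \ref{matrix} is a consequence of the next result.

\begin{Thm}\label{blocks}
Assume \eqref{M2} and \eqref{M3}. In both cases {\rm(A)} and {\rm(B)}, $(y_\nt)_{t\geq0}\distr\cY$ in the Skorokhod space, and
\[
(G_n,Z_n)\distr\Bigl(\int_0^1G(\cY_t)\,\dd t,\ \int_0^1\Lambda(\cY_t)^{1/2}\,\dd\cW_t\,g(\cY_t)^\top\Bigr).
\]
Without \eqref{M3}, the same is true once the rows and columns belonging to $W$ are deleted.
\end{Thm}

\noindent\textbf{Proof of Theorem \ref{matrix}.}
The limit of $G_n$ is almost surely positive definite, so $\PP(H_n)\to1$. Equation \eqref{regr} reads $X_k=\Theta\phi_{k-1}+M_k$, where
$\Theta:=(n\,m\tu,\sqrt n\,mT_1,mT_2,\obeta+mT_2\ow)$.
If $\widehat\Theta_n$ is formed in the same way from $(\hm,\hb)$, the normal equations give
\begin{equation}\label{normal}
\sqrt n\,R_n^{-1}T^{-1}(\widehat\Theta_n-\Theta)=Z_nG_n^{-1}.
\end{equation}
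The limit of $G_n$ is block diagonal. Its blocks are $\oY\Sigma$, $\Gamma$, and the Gram matrix of $(\cY,1)$ in $L^2[0,1]$. Inverting them and applying the continuous mapping theorem yields the four limits. \proofend

\noindent\textbf{Proof of Corollary \ref{full}.}
Here $R_n=\sqrt nI$, $I=\tu u^\top+T_1S_1$, and $TC_*^{1/2}=\tC^{1/2}O$ with an orthogonal matrix $O$. Given $\cW^0$, the entries of $\int_0^1\cY_t\,\dd\cW^1_t$ are independent centered normal variables with variance $\int_0^1\cY_t^2\,\dd t$. This gives the first two limits. Under the eigenvalue condition, the principal logarithm is smooth near $m$, maps $m$ to $\tB$, and has derivative $\mathcal L^{-1}$ there. The matrix $\int_0^1\ee^{t\tB}\dd t$ is invertible, since $\tB$ has no nonzero imaginary eigenvalue. The delta method gives the other two limits. \proofend

\noindent\textbf{Proof of Corollary \ref{sym}.}
The divergence is \eqref{minus} with $\cK=\{u\}$. Assume \eqref{M2}. Since $T^{-1}mT=\diag(1,\delta)$, formula \eqref{normal} applies separately to the two scalar regressions $i=1,2$. The $i$-th uses the entries $(i,i)$ and $(i,3)$ of $Z_n$ and the submatrix of $G_n$ with indices $\{i,3\}$.

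For $i=1$, the normalized errors of slope and intercept converge to $\cJ_1$ and $\cM_{1,1}-\oY\cJ_1$. This does not need \eqref{M3}.

For $i=2$, the submatrix has a diagonal limit, so the normalized intercept error converges to $\cM_{1,2}$. If $\cR=\RR^2$, then $\langle v,X_k\rangle=V_k$ and $\Sigma=\langle\tC v,v\rangle/(1-\delta^2)$, which gives (i). Otherwise $\langle v,X_k\rangle=W_k$ and $\Gamma=\Omega/(1-\delta^2)$, where $\Omega$ is a positive multiple of $\int(z_1-z_2)^2\nu(\dd z)$. The regressor is then centered at $\ow$, so
\[
\sqrt n\bigl(\langle v,\widehat\beta^{\,\circ}_n-\obeta\rangle+\ow(\hd-\delta)\bigr)\distr\cM_{1,2}.
\]
This gives (ii) and (iii). \proofend

\section{Proof of Theorem \ref{blocks}}\label{sec_blocks}

We first leave out the terms that need not be square integrable. Let
\[
\xi_k:=\begin{bmatrix}V_k'/\sqrt n\\ W_k-\ow\end{bmatrix},\qquad
\phi_k^\circ:=\begin{bmatrix}y_k\\ \xi_k\\ 1\end{bmatrix},\qquad
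\epsilon_k^\circ:=\begin{bmatrix}\langle u,N_k\rangle/\sqrt n\\ S_1N_k/\sqrt n\\ S_2\eta_k\end{bmatrix}\ \text{in case (A)},
\]
and $\epsilon_k^\circ:=\epsilon_k$ in case (B). Let $\epsilon'_k$ consist of the last $d-1$ coordinates of $\epsilon_k^\circ$, and put $A:=\diag(A_1,A_2)$. Then
\begin{equation}\label{xi}
\xi_k=A\xi_{k-1}+\epsilon_k',
\end{equation}
with a deterministic $\xi_0$. If \eqref{M3} fails, we delete the $W$-coordinates from all these vectors, and the proof below is unchanged.

Fix $t_0>0$. All indices are at most $nt_0$, and UI refers to the whole array in $n$ and $k$.

\smallskip\noindent\emph{Step 1: conditional variances.}
By Lemma \ref{UI}, $(y_k)$ and $(\|\epsilon_k^\circ\|^2)$ are UI. By \eqref{xi}, $\|\xi_k\|^2\leq C+C\sum_{j<k}\alpha^j\|\epsilon^\circ_{k-j}\|^2$ for some $\alpha<1$, so $(\|\xi_k\|^2)$ is UI too. Together with \eqref{lin} and Lemma \ref{LLN}(i), this gives $n^{-1}\max_k(\|V_k\|+\|W_k\|)\stoch0$.

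Since $\EE(N_k\mid\cF_{k-1}\vee\sigma(J))=0$, the vectors $N_k$ and $S_2\eta_k$ are conditionally uncorrelated. Hence Lemma \ref{UI} shows that $\Lambda_k:=\var(\epsilon_k^\circ\mid\cF_{k-1})$ satisfies
\begin{equation}\label{Lk}
\max_k\|\Lambda_k-\Lambda(y_{k-1})\|\stoch0,\qquad\max_k\tr\Lambda_k=\Op(1).
\end{equation}

\smallskip\noindent\emph{Step 2: the Lindeberg condition.}
Put $\cZ^{(n)}_t:=n^{-1/2}\sum_{k\leq nt}\epsilon_k^\circ(\phi_{k-1}^\circ)^\top$. We equip matrices with the Euclidean norm of their entries. For $\theta,K>0$, the conditional Lindeberg sum of $\cZ^{(n)}$ at level $\theta$ is at most
\[
\frac{K^2}n\sum_k\EE\bigl(\|\epsilon_k^\circ\|^2\one_{\{\|\epsilon_k^\circ\|>\theta\sqrt n/K\}}\mid\cF_{k-1}\bigr)
+\Bigl(\max_k\tr\Lambda_k\Bigr)\frac1n\sum_k\|\phi_{k-1}^\circ\|^2\one_{\{\|\phi^\circ_{k-1}\|>K\}} .
\]
For fixed $K$, the first term tends to $0$ in $L^1$. The second tends to $0$ in probability as $K\to\infty$, uniformly in $n$, by \eqref{max}, \eqref{Lk} and the uniform integrability of $\|\xi_k\|^2$. So the Lindeberg sum tends to $0$ in probability.

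\smallskip\noindent\emph{Step 3: the Perron coordinate.}
Let $\chi:=1$ in case (A) and $\chi:=0$ in case (B). For a $d\times(d+1)$ matrix $z$, put $Y(t,z):=(bt+\chi z_{1,d+1})^+$. By \eqref{UW} and Lemma \ref{LLN}(i) applied to $\langle u,\eta_k\rangle$,
\begin{equation}\label{yZ}
\sup_{t\leq t_0}\bigl|y_\nt-Y(t,\cZ^{(n)}_t)\bigr|\stoch0 .
\end{equation}
In case (B) this already gives $(y_\nt)\distr\cY$. In case (A), apply Theorem \ref{step} to the $(1,d+1)$ entry of $\cZ^{(n)}$, with $\gamma(t,z)=\sigma\sqrt{(bt+z)^+}$. Its conditions follow from \eqref{Lk}, \eqref{yZ} and Step 2, and uniqueness holds by the Yamada--Watanabe theorem. Again $(y_\nt)\distr\cY$.

\smallskip\noindent\emph{Step 4: laws of large numbers.}
Summing \eqref{xi} and using Lemma \ref{LLN}(i), we get $n^{-1}\max_j\|\sum_{k\leq j}\xi_k\|\stoch0$. Next,
\[
\xi_k\xi_k^\top-A\xi_{k-1}\xi_{k-1}^\top A^\top=\var(\epsilon'_k\mid\cF_{k-1})+\bigl[\xi_k\xi_k^\top-\EE(\xi_k\xi_k^\top\mid\cF_{k-1})\bigr].
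\]
The terms in square brackets are UI martingale differences. The linear map $Q\mapsto Q-AQA^\top$ is invertible, and it sends $\diag(y\Sigma,\Gamma)$ to $\diag(yS_1\tC S_1^\top,\Omega)$. Summing the last display and using \eqref{Lk} and Lemma \ref{LLN}(i), we obtain
\[
\frac1n\max_j\Bigl\|\sum_{k\leq j}\bigl(\xi_k\xi_k^\top-\diag(y_k\Sigma,\Gamma)\bigr)\Bigr\|\stoch0 .
\]
By Step 3 and Lemma \ref{LLN}(ii), for every continuous $f$,
\begin{equation}\label{wLLN}
\frac1n\max_j\Bigl\|\sum_{k\leq j}f(y_k)\bigl(\phi_k^\circ(\phi_k^\circ)^\top-G(y_k)\bigr)\Bigr\|\stoch0 .
\end{equation}

\smallskip\noindent\emph{Step 5: the martingale limit.}
Consider the SDE
\[
\dd\cZ_t=\Lambda(Y(t,\cZ_t))^{1/2}\,\dd\cW_t\,g(Y(t,\cZ_t))^\top .
\]
In case (A), its $(1,d+1)$ entry solves an autonomous square-root equation, and the other entries are then stochastic integrals. In case (B), the coefficients are deterministic. So there is a pathwise unique solution for every initial value. If $\cZ_0=0$, then $Y(t,\cZ_t)=\cY_t$.

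By \eqref{Lk}, \eqref{wLLN} and \eqref{yZ}, uniformly in $t\leq t_0$,
\[
\frac1n\sum_{k\leq nt}\phi_{k-1}^\circ(\phi_{k-1}^\circ)^\top\otimes\Lambda_k
=\int_0^t(G\otimes\Lambda)\bigl(Y(s,\cZ_s^{(n)})\bigr)\,\dd s+\op(1).
\]
This is condition (i) of Theorem \ref{step} for the vectorized process, and Step 2 is condition (ii). To make the increments square integrable, multiply the $k$-th one by $\one_{\{\|\phi_{k-1}^\circ\|\leq n\}}$. With probability tending to one, this changes nothing on $[0,t_0]$. Hence $\cZ^{(n)}\distr\cZ$. Together with \eqref{yZ} and \eqref{wLLN}, this proves the theorem with $\phi^\circ,\epsilon^\circ$ in place of $\phi,\epsilon$.

\smallskip\noindent\emph{Step 6: the omitted terms.}
In case (B) nothing was omitted. In case (A), the nonzero coordinates of $\phi_k-\phi_k^\circ$ are $V_k''/\sqrt n$, and $\epsilon_k-\epsilon_k^\circ=F\eta_k/\sqrt n$ for a fixed matrix $F$. Since $(V_k'')$ is UI,
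\begin{equation}\label{Vpp}
\frac1{n^2}\sum_{k\leq n}\|V_k''\|^2\leq\frac{\max_{k\leq n}\|V_k''\|}n\cdot\frac1n\sum_{k\leq n}\|V_k''\|\stoch0 .
\end{equation}
By the Cauchy--Schwarz inequality, the change in $G_n$ is $\op(1)$. The change in $Z_n$ consists of
\[
\frac1n\sum_k\epsilon_k^\circ(V_{k-1}'')^\top,\qquad\frac1n\sum_kF\eta_k(\phi_{k-1}^\circ)^\top,\qquad\frac1{n^{3/2}}\sum_kF\eta_k(V_{k-1}'')^\top .
\]
The first is a martingale transform whose bracket is $\op(1)$ by \eqref{Lk} and \eqref{Vpp}. It is $\op(1)$ by Lenglart's inequality. The summands of the second are martingale differences and are products of independent UI factors, so Lemma \ref{LLN}(i) applies. The third has $L^1$ norm at most $Cn^{-1/2}$, by independence. \proofend

\section{Proof of Theorem \ref{main}}\label{sec_s}

We treat both normalizations together. We no longer assume \eqref{M3} or anything about $\Omega$, so we normalize $W$ by a random matrix. If $d_2=0$, then Steps 1--3 and all blocks belonging to $W$ are omitted.

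\smallskip\noindent\emph{Step 1: self-normalization.}
Let $\zeta_k:=S_2\eta_k$ and $\overline\zeta:=n^{-1}\sum_{k=1}^n\zeta_k$. Let $\mathcal E$ be the smallest $A_2$-invariant subspace that contains $W_0-\ow$ and the support of $\zeta_1$. By \eqref{UW}, $W_k-\ow\in\mathcal E$ for all $k$. If $\mathcal E\neq\RR^{d_2}$, it follows that $\PP(H_n)=0$ for all $n$, and that $\langle S_2^\top a,X_1\rangle$ is constant for $a\perp\mathcal E$. Here $S_2^\top a$ is orthogonal to $\tu$.

From now on let $\mathcal E=\RR^{d_2}$. Put $W_k^\#:=W_k-\ow-(I-A_2)^{-1}\overline\zeta$ and
\[
\Gamma_n:=\sum_{j\geq0}A_2^j\Bigl(W_0^\#(W_0^\#)^\top+\sum_{k=1}^n(\zeta_k-\overline\zeta)(\zeta_k-\overline\zeta)^\top\Bigr)(A_2^j)^\top .
\]
Since $\EE\zeta_1=0$, almost surely for large $n$ the vectors $\zeta_k-\overline\zeta$ span the linear hull of the support of $\zeta_1$. The range of $\Gamma_n$ is $A_2$-invariant, so it then also contains $(I-A_2)^{-1}\overline\zeta$ and $W_0-\ow$. Thus $\Gamma_n$ is invertible with probability tending to one. We work on this event and define
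\[
\omega_k:=\Gamma_n^{-1/2}W_k^\#,\qquad\theta_k:=\Gamma_n^{-1/2}(\zeta_k-\overline\zeta),\qquad\hA:=\Gamma_n^{-1/2}A_2\Gamma_n^{1/2}.
\]
Then
\begin{equation}\label{self}
\omega_k=\hA\omega_{k-1}+\theta_k,\qquad\sum_{k=1}^n\theta_k=0,\qquad\hA\hA^\top+\omega_0\omega_0^\top+\sum_{k=1}^n\theta_k\theta_k^\top=I .
\end{equation}
So $\hA$ is a contraction with the same spectrum as $A_2$. Its Schur form shows that $\|\hA^j\|\leq C\alpha^j$, with deterministic $C$ and $\alpha<1$. Consequently $\sum_{k=0}^n\|\omega_k\|^2\leq C$.

\smallskip\noindent\emph{Step 2: two families of estimates.}
First condition on the unordered sample $\{\eta_1,\dots,\eta_n\}$. This fixes $\Gamma_n$, $\hA$ and $\omega_0$, and the pairs $(\theta_k,\eta_k)$ are then in uniformly random order. In particular, each $\|\theta_k\|^2$ has conditional mean at most $d/n$. Note also that $(\sum_{k\leq n}\|\eta_k\|^2)^{1/2}=\Op(\rho_n\sqrt n)$ in both cases (A) and (B).

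Insert the expansions $\omega_k=\hA^k\omega_0+\sum_{j<k}\hA^j\theta_{k-j}$ and \eqref{lin} into the sums below. Apply Lemma \ref{perm} to each lag, and add up the exponentially decaying bounds by Minkowski's inequality. We get
\begin{gather}
\max_{j\leq n}\Bigl\|\sum_{k\leq j}\theta_k\Bigr\|=\Op(1),\qquad\omega_n=\op(1),\qquad\sum_k\theta_k\omega_{k-1}^\top=\Op(n^{-1/2}),\label{p1}\\
\sum_k\eta_k\omega_{k-1}^\top=\Op(\rho_n),\qquad\sum_k\theta_k(V_{k-1}'')^\top=\Op(\sqrt n).\label{p2}
\end{gather}
The remaining terms of the expansions are within these bounds. Those containing $\omega_0$ are at most $C\sum_k\alpha^k\|\theta_k\|=\Op(n^{-1/2})$ and $C\sum_k\alpha^k\|\eta_k\|=\Op(1)$. The one containing the bounded sequence of \eqref{lin} is at most $C\sum_k\|\theta_k\|\leq C\sqrt n$.

Now condition on $J$ instead. The $N_k$ are conditionally centered and orthogonal. The function $t\mapsto\EE(U_t\mid J)=U_0+bt+\langle u,J_t\rangle$ is nondecreasing, so
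\[
\max_{k\leq n}\EE(\|N_k\|^2\mid J)\leq C\bigl(U_0+bn+\langle u,J_n\rangle\bigr)=\Op(n).
\]
Hence, for all $\sigma(J)$-measurable real weights $h_k$ with $\sum_kh_k^2=\Op(1)$,
\begin{equation}\label{cJ}
\sum_{k\leq n}h_kN_k=\Op(\sqrt n),\qquad\sum_{k\leq n}h_kV_k'=\Op(\sqrt n).
\end{equation}
For the second bound, change the order of summation and use Young's convolution inequality.

\smallskip\noindent\emph{Step 3: the normal equations.}
Replace the $W$-coordinates of $\phi_k$ and $\epsilon_k$ by $\sqrt n\,\omega_k$ and $\sqrt n\,\theta_k$. Denote the resulting versions of $G_n$ and $Z_n$ by $G_n^\#$ and $Z_n^\#$. Their entries not involving $W$ converge by Theorem \ref{blocks}. We claim that
\begin{equation}\label{claim}
\sum_k\omega_{k-1}\omega_{k-1}^\top\stoch I,\qquad
\frac1{\sqrt n}\sum_k\omega_{k-1}\Bigl(y_{k-1},\frac{V_{k-1}^\top}{\sqrt n},1\Bigr)\stoch0,\qquad Z_n^\#=\Op(1).
\end{equation}

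By \eqref{self} and \eqref{p1}, the first sum $Q$ satisfies $Q-\hA Q\hA^\top=I-\hA\hA^\top+\op(1)$. Since $\|\hA^j\|\leq C\alpha^j$, we get $Q=I+\op(1)$.

By \eqref{self} and \eqref{p1}, the partial sums of the $\omega_k$ are uniformly $\Op(1)$. So Lemma \ref{LLN}(ii), applied to $\sqrt n\,\omega_k$, handles the coordinates $y_{k-1}$ and $1$ in the second sum. The contribution of $V'$ is negligible by \eqref{cJ}, and that of $V''$ by \eqref{Vpp} and the Cauchy--Schwarz inequality.

The new entries of $Z_n^\#$ are fixed linear images of
\[
\frac1{\rho_n}\sum_k(N_k+\eta_k)\omega_{k-1}^\top,\quad\sqrt n\sum_k\theta_k\omega_{k-1}^\top,\quad\frac1{\sqrt n}\sum_k\theta_kV_{k-1}^\top,\quad\sum_k\theta_k,\quad\sum_k\theta_ky_{k-1}.
\]
The first four are $\Op(1)$ by \eqref{self}--\eqref{cJ}; recall that $N_k=0$ in case (B). For the last one, put $\Pi_j:=\sum_{j<k\leq n}\theta_k$. Summation by parts gives
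\[
\sum_k\theta_ky_{k-1}=\frac1n\sum_j\Pi_j\bigl(b+\langle u,\eta_j\rangle\bigr)+\frac1n\sum_j\Pi_j\langle u,N_j\rangle .
\]
This is $\Op(1)$ by \eqref{p1}, and by \eqref{cJ} with the coordinates of $\Pi_j/\sqrt n$ as weights. So \eqref{claim} holds.

\smallskip\noindent\emph{Step 4: the spectral radius.}
By Theorem \ref{blocks} and \eqref{claim}, $G_n^\#$ has a positive definite limit, so $\PP(H_n)\to1$. Moreover, $Z_n^\#(G_n^\#)^{-1}$ is tight and its $(1,1)$ entry converges in distribution to $\cJ_1$.

Put $D_n:=\diag(\rho_nI_{1+d_1},n^{-1/2}\Gamma_n^{1/2})$ and $E:=D_n^{-1}T^{-1}(\hm-m)TD_n$. Subtracting the same vector from all errors, or from all regressors, does not change the slope error. So, as in \eqref{normal}, $E$ consists of the first $d$ columns of $Z_n^\#(G_n^\#)^{-1}$ multiplied on the right by
\[
\diag\bigl(\rho_nn^{-3/2},\ \rho_nn^{-1}I_{d_1},\ n^{-1/2}I_{d_2}\bigr).
\]
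Partition $E$ into blocks of sizes $1$ and $d-1$. Then
\begin{equation}\label{E}
E=\op(1),\qquad n^{3/2}\rho_n^{-1}E_{11}\distr\cJ_1,\qquad n^{3/2}\rho_n^{-1}E_{21}=\Op(1).
\end{equation}

The matrix $\hm$ is similar to $\diag(1,\mathsf A_n)+E$, where
\[
\mathsf A_n:=\begin{bmatrix}A_1&\rho_n^{-1}n^{-1/2}A_{12}\Gamma_n^{1/2}\\0&\hA\end{bmatrix}.
\]
Since $\|\Gamma_n^{1/2}\|=\Op(\rho_n\sqrt n)$, the sequence $(\mathsf A_n)$ is tight. Its spectrum does not depend on $n$ and lies in the open unit disc. Eigenvalues are uniformly continuous on bounded sets of matrices. Hence, with probability tending to one, $r(\hm)$ is a simple real eigenvalue of $\hm$, and $r(\hm)\stoch1$. Taking a Schur complement in the characteristic equation,
\[
r(\hm)-1=E_{11}+E_{12}\bigl(r(\hm)I-\mathsf A_n-E_{22}\bigr)^{-1}E_{21}.
\]
The inverse is tight, so \eqref{E} gives $n^{3/2}\rho_n^{-1}(r(\hm)-1)\distr\cJ_1$. The same then holds for $n^{3/2}\rho_n^{-1}\hs$. Cases (A) and (B) are the two limits in the theorem. \proofend

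\section{Proof of Theorem \ref{converse}}\label{sec_converse}

In this section \eqref{M2} fails. Put
\[
F_n:=\sum_{k=0}^nU_k,\qquad \mathsf D_n(w):=\sum_{k=1}^n\langle w,X_k-X_{k-1}\rangle^2 .
\]
For $w\in\cK$ we have $C^{-1}U_k\leq\langle w,X_k\rangle\leq CU_k$.

Let $Y^{(i)}$ be the value at time $1$ of the process without immigration started from $e_i$. Then $\EE Y^{(i)}=me_i$ has positive coordinates. Moreover,
\begin{equation}\label{inf}
\EE\|Y^{(i)}\|^2=\infty,\qquad 1\leq i\leq d.
\end{equation}
Indeed, the scalar product of that process with $u$ is a martingale. The sum of its squared jumps on $[0,1]$ has mean
$\sum_j\int_0^1(\ee^{t\tB})_{j,i}\,\dd t\int\langle u,z\rangle^2\mu_j(\dd z)=\infty$.

\begin{Lem}\label{L1}
We have $F_n/n\to\infty$ almost surely, and $U_n=\Op(F_n/n)$.
\end{Lem}

\noindent\textbf{Proof.}
By \eqref{Laplace}, the law of $U_t$ under any $\PP_x$ stochastically dominates its law under $\PP_0$. So $\EE(U_{k+t}\wedge K\mid\cF_k)\geq\EE_0(U_t\wedge K)$ for integers $t\geq1$. Apply the strong law for bounded martingale differences along each residue class modulo $t$. It gives $\liminf F_n/n\geq\EE_0(U_t\wedge K)$. The right-hand side tends to $bt$ as $K\to\infty$, and $t$ is arbitrary. This proves the first claim.

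For the second, write $q_t:=q_t(u)$ and $p_t:=\langle\tu,q_t\rangle>0$. We show that
\begin{equation}\label{pt}
tp_t\to0\qquad\text{as }t\to\infty.
\end{equation}
Since $\tB\tu=0$, we have $p_t'=-\sum_i\tu_i\varphi_i(q_t)\leq0$. In particular $q_t$ is bounded. By concavity, for all $i$ and $j$,
\[
q_{t+1,i}=-\log\EE\ee^{-\langle q_t,Y^{(i)}\rangle}\geq\EE\bigl(1-\ee^{-q_{t,j}Y^{(i)}_j}\bigr)\geq C^{-1}q_{t,j}.
\]
Hence $q_t\geq C^{-1}p_tu$ coordinatewise for $t\geq1$. The $\varphi_i$ are nondecreasing in each coordinate, so $p_t'\leq-\Phi(p_t/C)$, where $\Phi(a):=\sum_i\tu_i\varphi_i(au)$. The function $\Phi$ is positive on $(0,\infty)$, and Fatou's lemma gives $\Phi(a)/a^2\to\infty$ as $a\downarrow0$. Therefore $p_t\to0$ and $(1/p_t)'\to\infty$, which proves \eqref{pt}.

Let $f_t(a):=-\log\EE_0\ee^{-aU_t}=\int_0^t\psi(q_s(au))\,\dd s$. Fix $\varepsilon\in(0,f_1(1))$, and choose $a_n\in(0,1]$ with $f_n(a_n)=\varepsilon$. By \eqref{Laplace} and \eqref{pt},
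\begin{equation}\label{up}
\PP(a_nU_n>1)\leq2\EE(1-\ee^{-a_nU_n})\leq2\varepsilon+\mathrm o(1).
\end{equation}
Put $\alpha:=(1-\ee^{-\varepsilon/2})/2$. Choose an integer $j_0$ with $(1-\alpha)^{j_0}\leq\varepsilon$, and let $\ell:=\lfloor n/(2j_0)\rfloor$. By \eqref{pt},
\[
f_n(a_n)-f_\ell(a_n)\leq C\int_\ell^np_s\,\dd s\to0 .
\]
So, for large $n$ and from every initial state, the $[0,1]$-valued variable $\ell^{-1}\sum_{\ell<k\leq2\ell}(1-\ee^{-a_nU_k})$ has mean at least $2\alpha$. It is therefore at least $\alpha$ with probability at least $\alpha$. Using the Markov property on $j_0$ consecutive blocks of length $2\ell$, we get $\PP(a_nF_n<\alpha\ell)\leq\varepsilon$. Together with \eqref{up}, this gives
\[
\limsup_{n\to\infty}\PP\bigl(U_n>F_n/(\alpha\ell)\bigr)\leq3\varepsilon .
\]
As $\varepsilon$ can be taken arbitrarily small, the second claim follows. \proofend

\begin{Lem}\label{L2}
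We have $\inf_{w\in\cK}\mathsf D_n(w)/F_n\stoch\infty$.
\end{Lem}

\noindent\textbf{Proof.}
Fix $K\geq1$. We first show that there is an $x_0\geq1$ such that
\begin{equation}\label{anti}
\PP_{x'}\bigl(\langle w,X_1-x'\rangle^2\geq48K\langle u,x'\rangle\bigr)\geq\tfrac12
\qquad\text{if }\langle u,x'\rangle\geq x_0,\ w\in\cK .
\end{equation}
We use an inequality of Esseen \cite{E}. If $\tau_1,\tau_2,\dots$ are independent and identically distributed real variables, then, with an absolute constant $C$ and for all $l>0$,
\[
\sup_a\PP(a\leq\tau_1+\dots+\tau_j\leq a+l)\leq Cl\,\bigl(j\EE[(\tau_1-\tau_2)^2\wedge l^2]\bigr)^{-1/2}.
\]
Let $x_i'$ be the largest coordinate of $x'$. By \eqref{Laplace}, $\langle w,X_1\rangle$ is distributed as a sum of $j=\lfloor x_i'\rfloor$ independent copies of $\langle w,Y^{(i)}\rangle$ and an independent remainder. Take $l:=2(48K\langle u,x'\rangle)^{1/2}$, so that $l/\sqrt j$ is bounded. For independent copies $Y,Y'$ of $Y^{(i)}$ we have $\langle w,Y-Y'\rangle\geq C^{-1}\|Y\|-C\|Y'\|$. By \eqref{inf}, the expectation in Esseen's bound therefore tends to infinity with $l$, uniformly in $w\in\cK$. This proves \eqref{anti}.

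Next we need a deterministic bound. Let $w\in\cK$, and let $\langle w,X_k\rangle$, $k\leq n$, attain its maximum $h^*$ at $k=j$. Suppose that $h^*\geq2\langle w,x\rangle$, and let $i<j$ be the last index at which the value is at most $h^*/2$. Then $(j-i)h^*/2\leq CF_n$ and $(h^*/2)^2\leq(j-i)\mathsf D_n(w)$. In all cases, therefore,
\begin{equation}\label{GN}
(U_n^*)^3\leq C\bigl(1+F_n\mathsf D_n(w)\bigr).
\end{equation}

Let $S\geq4x_0n$ be a power of $2$. Consider the event that $S\leq F_n<2S$ and $\mathsf D_n(w)\leq KF_n$ for some $w\in\cK$. On this event, \eqref{GN} gives $U_n^*\leq h:=CS^{2/3}$, where $C$ now depends on $K$. Put $a_k:=U_{k-1}\one_{\{x_0\leq U_{k-1}\leq h\}}$. For large $n$, on the event,
\[
\sum_{k=1}^na_k\geq S-h-x_0n\geq S/2 .
\]
Choose a $1/S$-net in $\cK$ with at most $CS^d$ points. Since $\sum_k\|X_k-X_{k-1}\|\leq CS$ on the event, some point $w'$ of the net satisfies $\mathsf D_n(w')\leq(\sqrt{2KS}+C)^2\leq3KS$.

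Let $\chi_k$ be the indicator of $\{\langle w',X_k-X_{k-1}\rangle^2\geq48KU_{k-1}\}$. Then $\sum_ka_k\chi_k\leq S/16$, and so
\begin{equation}\label{dev}
\sum_{k=1}^na_k\bigl(\tfrac14-\chi_k\bigr)\geq S/16 .
\end{equation}
On the other hand, for each fixed $w'$, \eqref{anti} and $a_k\leq h$ give
\[
\EE(\ee^{-a_k\chi_k/h}\mid\cF_{k-1})\leq1-\tfrac12(1-\ee^{-a_k/h})\leq\ee^{-a_k/(4h)}.
\]
By Markov's inequality for the resulting exponential supermartingale, \eqref{dev} has probability at most $\ee^{-S/(16h)}$. Summing over the net and over $S$, for large $n$,
\[
\PP\Bigl(\inf_{w\in\cK}\mathsf D_n(w)\leq KF_n\Bigr)\leq\PP(F_n<8x_0n)+\sum_{S\geq4x_0n}CS^d\ee^{-S^{1/3}/C}.
\]
This tends to $0$ by Lemma \ref{L1}. \proofend

\noindent\textbf{Proof of Theorem \ref{converse}.}
Write $x_k:=\langle w,X_k\rangle$ and $\overline x:=\langle w,\overline X\rangle$. By Lemma \ref{L1}, $(U_k)$ is almost surely unbounded. So $\lambda_n(w)$ is defined for all $w\in\cK$ once $n$ is large. Expanding squares,
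\[
\lambda_n(w)-1=\frac{(x_n-\overline x)^2-(x_0-\overline x)^2-\mathsf D_n(w)}{2\sum_{k=1}^n(x_{k-1}-\overline x)^2}.
\]
By \eqref{max} and Lemma \ref{L1}, uniformly in $w\in\cK$,
\[
(x_n-\overline x)^2\leq CU_n^*(U_n+F_n/n)=\Op(F_n),\qquad
\sum_{k=1}^n(x_{k-1}-\overline x)^2\leq CU_n^*F_n=\Op(nF_n).
\]
Lemma \ref{L2} now gives \eqref{minus}.

If the entries of $\hm$ lie in $[\varepsilon,1/\varepsilon]$, then its left Perron vector $w$, normalized to have coordinate sum $1$, lies in $[\varepsilon^2/d,1]^d$. Multiply the normal equations underlying \eqref{CLS} by $w^\top$ on the left and by $w$ on the right. This gives $r(\hm)=\lambda_n(w)$. Hence $\hs\leq\lambda_n(w)-1$, and \eqref{minus2} follows from \eqref{minus}. \proofend

\appendix
\bigskip
\noindent{\bf\Large Appendices}

\section{On moments of multi-type CBI processes}

\begin{Lem}\label{UI}
Under \eqref{M2}, the families $(U_t/(1+t))_{t\geq0}$ and $(\|N_k\|^2/k)_{k\geq1}$ are UI, and
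\[
\bigl\|\var(N_k\mid\cF_{k-1})-U_{k-1}\tC\bigr\|\leq C\bigl(1+\|V_{k-1}\|+\|W_{k-1}\|\bigr).
\]
\end{Lem}

\noindent\textbf{Proof.}
Since $\EE U_t=U_0+bt$, the family $L_t/(1+t)$ is bounded in $L^2$. The family $J_t/(1+t)$ is UI, because $J$ is an integrable L\'evy process. By \eqref{UW}, $U_t/(1+t)$ is UI.

For $K\geq1$, let $L^K$ be $L$ with the compensated jumps of norm greater than $K$ removed. Put
\[
N_k^K:=\int_{k-1}^k\ee^{(k-t)\tB}\one_{\{U_{t-}\leq Kk\}}\,\dd L_t^K .
\]
This integral has jumps of norm at most $CK$ and bracket at most $CKk$. The Burkholder--Rosenthal inequality gives $\EE\|N_k^K\|^4\leq CK^4k^2$. By the It\^o isometry,
\[
\frac{\EE\|N_k-N_k^K\|^2}k\leq\frac Ck\int_{k-1}^k\Bigl(\EE\bigl(U_t\one_{\{U_t>Kk\}}\bigr)+\EE U_t\sum_i\int_{\|z\|>K}\|z\|^2\mu_i(\dd z)\Bigr)\dd t .
\]
The right-hand side tends to $0$ as $K\to\infty$, uniformly in $k$. Hence $(\|N_k\|^2/k)$ is UI.

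Finally,
\[
\var(N_k\mid\cF_{k-1})=\sum_i\int_0^1\EE(X_{k-1+t,i}\mid\cF_{k-1})\,\ee^{(1-t)\tB}C_i\ee^{(1-t)\tB^\top}\dd t,
\]
and
\[
\EE(X_{k-1+t}\mid\cF_{k-1})=U_{k-1}\tu+\ee^{t\tB}(T_1V_{k-1}+T_2W_{k-1})+\int_0^t\ee^{s\tB}\tbeta\,\dd s .
\]
The term $U_{k-1}\tu$ contributes $U_{k-1}\tC$, and the other two give the stated error. \proofend

\section{Laws of large numbers and random permutations}

\begin{Lem}\label{LLN}
Let $(a_{n,k})_{k\leq nt_0}$ be an array of random vectors.
\begin{itemize}
\item[\rm(i)] If the array is UI, then $n^{-1}\max_k\|a_{n,k}\|\stoch0$. If its rows are also martingale differences, then
\begin{equation}\label{ps}
\frac1n\max_j\Bigl\|\sum_{k\leq j}a_{n,k}\Bigr\|\stoch0 .
\end{equation}
\item[\rm(ii)] Suppose that \eqref{ps} holds, that $n^{-1}\sum_k\|a_{n,k}\|=\Op(1)$, and that $(y_\nt)$ converges in distribution to a continuous process. Then \eqref{ps} also holds for $f(y_k)a_{n,k}$, for every continuous $f$.
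\end{itemize}
\end{Lem}

\noindent\textbf{Proof.}
(i) We have $\max_k\|a_{n,k}\|\leq K+\sum_k\|a_{n,k}\|\one_{\{\|a_{n,k}\|>K\}}$, which gives the first claim. For the second, truncate at level $K$ and recenter conditionally. By Doob's inequality, the expectation of the left-hand side of \eqref{ps} is at most
\[
CKn^{-1/2}+C\sup_{n,k}\EE\bigl(\|a_{n,k}\|\one_{\{\|a_{n,k}\|>K\}}\bigr).
\]
Let $n\to\infty$ and then $K\to\infty$.

(ii) On consecutive blocks of length $\lfloor\varepsilon n\rfloor$, replace $f(y_k)$ by its value at the start of the block. For fixed $\varepsilon$, the resulting expression is $\op(1)$ by \eqref{ps}. The error is at most $n^{-1}\sum_k\|a_{n,k}\|$ times the largest oscillation of $f(y_k)$ within a block. As the limit process is continuous, this error is negligible when $n\to\infty$ and then $\varepsilon\to0$. \proofend

\begin{Lem}\label{perm}
Let $(a_k,b_k)_{1\leq k\leq n}$ be a uniformly random ordering of $n\geq4$ fixed pairs of real numbers with $\sum_ka_k=0$. Put $\|a\|^2:=\sum_ka_k^2$ and $\|b\|^2:=\sum_kb_k^2$. Then, with an absolute constant $C$ and for every $j\neq0$,
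\[
\EE\Bigl(\sum_{k:\,1\leq k,\,k+j\leq n}a_kb_{k+j}\Bigr)^2\leq\frac Cn\|a\|^2\|b\|^2,\qquad
\EE\max_{i\leq n}\Bigl(\sum_{k\leq i}a_k\Bigr)^2\leq C\|a\|^2 .
\]
\end{Lem}

\noindent\textbf{Proof.}
Expand the first square into terms $\EE(a_kb_{k+j}a_lb_{l+j})$. There are at most $n$ terms with $k=l$, each at most $Cn^{-2}\|a\|^2\|b\|^2$. There are at most $2n$ terms with $l=k\pm j$. Each has modulus at most
\[
Cn^{-3}\sum_i|a_i|\sum_i|a_ib_i|\sum_i|b_i|\leq Cn^{-2}\|a\|^2\|b\|^2 .
\]
In the remaining terms, fewer than $n^2$ in number, the four indices are distinct. For $i\neq i'$, the sum of $a_ka_l$ over distinct $k,l\notin\{i,i'\}$ equals $(a_i+a_{i'})^2-\sum_{k\neq i,i'}a_k^2$, which has modulus at most $2\|a\|^2$. So each remaining term has modulus at most
$Cn^{-4}\|a\|^2(\sum_i|b_i|)^2\leq Cn^{-3}\|a\|^2\|b\|^2$. This proves the first bound.

For the second, $(n-i)^{-1}\sum_{k\leq i}a_k$, $i<n$, is a martingale, and $\EE(\sum_{k\leq i}a_k)^2\leq\|a\|^2$. Apply Doob's inequality for $i\leq n/2$, and reverse the order for $i>n/2$. \proofend

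\section{Convergence of random step processes}

We use the following theorem of Isp\'any and Pap \cite{IP}, in the form stated in \cite[Theorem E.1]{BKP}.

\begin{Thm}\label{step}
Let $\gamma:\RR_+\times\RR^p\to\RR^{p\times p'}$ be continuous. Suppose that the SDE $\dd\mathcal U_t=\gamma(t,\mathcal U_t)\,\dd\mathcal B_t$, driven by a $p'$-dimensional standard Wiener process, has uniqueness in law for every initial value. Let $\mathcal U$ be a solution starting from $0$. For each $n$, let $(a_{n,k})_{k\geq1}$ be square integrable martingale differences with respect to $(\cF_k)$, and put $\mathcal U_t^{(n)}:=\sum_{k\leq nt}a_{n,k}$. Assume that, for all $t_0,\theta>0$,
\begin{itemize}
\item[\rm(i)] $\displaystyle\sup_{t\leq t_0}\Bigl\|\sum_{k\leq nt}\var(a_{n,k}\mid\cF_{k-1})-\int_0^t(\gamma\gamma^\top)(s,\mathcal U_s^{(n)})\,\dd s\Bigr\|\stoch0$,
\item[\rm(ii)] $\displaystyle\sum_{k\leq nt_0}\EE\bigl(\|a_{n,k}\|^2\one_{\{\|a_{n,k}\|>\theta\}}\mid\cF_{k-1}\bigr)\stoch0$.
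\end{itemize}
Then $\mathcal U^{(n)}\distr\mathcal U$ in the Skorokhod space.
\end{Thm}

\begin{thebibliography}{99}

\bibitem{BIP} M. Barczy, M. Isp\'any and G. Pap (2014). Asymptotic behavior of conditional least squares estimators for unstable integer-valued autoregressive models of order 2. \emph{Scand. J. Stat.} 41, 866--892.

\bibitem{BKP} M. Barczy, K. K\"ormendi and G. Pap (2015). Statistical inference for 2-type doubly symmetric critical irreducible continuous state and continuous time branching processes with immigration. \emph{J. Multivariate Anal.} 139, 92--123. Numbering as in arXiv:1406.3325.

\bibitem{BKP1} M. Barczy, K. K\"ormendi and G. Pap (2016). Statistical inference for critical continuous state and continuous time branching processes with immigration. \emph{Metrika} 79, 789--816.

\bibitem{BLP} M. Barczy, Z. Li and G. Pap (2015). Stochastic differential equation with jumps for multi-type continuous state and continuous time branching processes with immigration. \emph{ALEA} 12, 129--169.

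\bibitem{BP} M. Barczy and G. Pap. Asymptotic behavior of critical irreducible multi-type continuous state and continuous time branching processes with immigration. arXiv:1404.2242.

\bibitem{CW} N. H. Chan and C. Z. Wei (1988). Limiting distributions of least squares estimates of unstable autoregressive processes. \emph{Ann. Statist.} 16, 367--401.

\bibitem{DP} T. Danka and G. Pap (2016). Asymptotic behavior of critical indecomposable multi-type branching processes with immigration. \emph{ESAIM Probab. Stat.} 20, 238--260.

\bibitem{DFS} D. Duffie, D. Filipovi\'c and W. Schachermayer (2003). Affine processes and applications in finance. \emph{Ann. Appl. Probab.} 13, 984--1053.

\bibitem{E} C. G. Esseen (1968). On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9, 290--308.

\bibitem{HMZ} J. Huang, C. Ma and C. Zhu (2011). Estimation for discretely observed continuous state branching processes with immigration. \emph{Statist. Probab. Lett.} 81, 1104--1111.

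\bibitem{IKP} M. Isp\'any, K. K\"ormendi and G. Pap (2014). Asymptotic behavior of CLS estimators for 2-type doubly symmetric critical Galton--Watson processes with immigration. \emph{Bernoulli} 20, 2247--2277.

\bibitem{IP} M. Isp\'any and G. Pap (2010). A note on weak convergence of random step processes. \emph{Acta Math. Hungar.} 126, 381--395.

\bibitem{K} K. K\"ormendi (2018). \emph{Estimation of the offspring means for critical 2-type Galton--Watson processes with immigration.} Ph.D. thesis, University of Szeged.

\bibitem{KP} K. K\"ormendi and G. Pap. Statistical inference of 2-type critical Galton--Watson processes with immigration. arXiv:1502.04900.

\bibitem{WaWo} A. Wald and J. Wolfowitz (1943). An exact test for randomness in the non-parametric case based on serial correlation. \emph{Ann. Math. Statist.} 14, 378--388.

\bibitem{WW} C. Z. Wei and J. Winnicki (1990). Estimation of the means in the branching process with immigration. \emph{Ann. Statist.} 18, 1757--1773.

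\bibitem{Xu} W. Xu. Parameter estimation in two-type continuous-state branching processes with immigration. arXiv:1303.5908.

\end{thebibliography}

\end{document}
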